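\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rrule}{Reduction rule}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\lrcorner$}}{\end{proof}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\containment}{\ensuremath{\mathsf{NP}\subseteq\mathsf{coNP/poly}}}

\title{Optimal Data Reduction for Graph Coloring\\ Using a Parity Count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jansen and Pieterse proved that an instance of \textsc{$H$-Coloring} with a twin-cover of size $k$ can be reduced in polynomial time to an equivalent subgraph with $\Oh(k^{\Delta(H)})$ vertices and edges. Their proof, like the later ones for the vertex cover parameter, encodes colors as vectors and constraints as low-degree polynomials.

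We give a short proof of the full theorem that uses neither encoding. The kernel is selected by one Gaussian elimination on an inclusion matrix of vertex sets, and it is correct by the parity count familiar from Sperner's lemma. The algorithm uses nothing about $H$ except its maximum degree.

We also simplify the accompanying lower bound, which rules out generalized kernels of size $\Oh(n^{2-\varepsilon})$ for \textsc{$3$-Coloring} unless \containment. Our composition starts directly from \textsc{$3$-SAT}, and its only gadget is an odd cycle.
\end{abstract}

\section{Introduction}

For a fixed graph $H$, the \textsc{$H$-Coloring} problem is to decide whether an input graph $G$ has a homomorphism to $H$. Taking $H=K_q$ gives \textsc{$q$-Coloring}. We are interested in how far polynomial-time preprocessing can shrink $G$ when it has a small vertex cover or, more generally, a small twin-cover.

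Jansen and Kratsch~\cite{JK} reduced \textsc{$q$-Coloring} instances with a vertex cover of size $k$ to $\Oh(k^q)$ bits. Jansen and Pieterse~\cite{JP} lowered the exponent to $q-1$. Their main theorem covers every loopless non-bipartite $H$: a graph with a twin-cover of size $k$ can be reduced to an equivalent subgraph with $\Oh(k^{\Delta(H)})$ vertices and edges. The proof introduces a variable for each pair of a vertex and a color, and builds two families of polynomial equations. Edges are deleted repeatedly by a span test, and a separate argument bounds the size of a graph in which no further deletion is possible.

The simplest later treatment we know is that of Berkman and Haviv~\cite{BH}, which builds on work of Haviv and Rabinovich~\cite{HR} and concerns the vertex cover parameter. To reach the exponent $\Delta(H)$, they represent the vertices of $H$ by vectors over a sufficiently large field, so that linear spans describe adjacency and all first coordinates equal one. They then apply a combinatorial kernel, and prune its output using a basis of a space of determinant polynomials.

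In this paper we prove the theorem of Jansen and Pieterse without representing colors at all. Put $d:=\Delta(H)$. A vertex outside the cover forbids any $d+1$ of its neighbors to have pairwise distinct colors. We describe such a set of $d+1$ vertices by the list of its $d$-element subsets, and keep a basis of these lists modulo~$2$. A parity count shows that the constraints in the basis imply all the others. Once a neighborhood is known to use at most $d$ colors, some $d$ or fewer of its vertices display all of them. We can afford to keep a largest attached clique for every set of that size.

This is the whole proof of Theorem~\ref{thm:kernel}. It needs no polynomials, no representation of $H$, and no repeated application of rules, and the size bound can be read off the construction. It also gives a little more: the same subgraph is a kernel for all $H$ of maximum degree at most $d$, and the factor $|V(H)|^{\Delta(H)}$ in the size bound of~\cite{JP} disappears. As in~\cite{JP}, no twin-cover has to be supplied with the input. Their algorithm never computes one, whereas ours starts by finding one greedily.

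The second result of~\cite{JP} shows that the exponent is optimal for three colors. It is proved there from a specially designed coloring problem, using vertex splitting and an imported list-coloring gadget. In Theorem~\ref{thm:lower} we obtain it directly from \textsc{$3$-SAT}. The proof of the kernel uses no outside results beyond Gaussian elimination. The lower bound uses only the NP-hardness of \textsc{$3$-SAT} and the cross-composition framework.

\paragraph{Related work.}
Keeping one witness for each small subset of the cover goes back to Jansen and Kratsch~\cite{JK}; see also~\cite{BH,PPRW}. Keeping a basis of the constraints, and treating sets of size $d+1$ separately from smaller ones, are ideas of~\cite{JP}. Berkman and Haviv~\cite{BH} combine witnesses with a basis, as we do. Their framework also gives smaller exponents for many graphs $H$, which we do not recover. Haviv~\cite{Haviv} extends the polynomial method to more general rainbow constraints.

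The count in Lemma~\ref{lem:rainbow} is the one in the proof of Sperner's lemma~\cite{Sperner}, and the key polynomial of~\cite{JP} computes the same quantity when it is evaluated on a coloring. The simplification comes from choosing the basis before any colors enter. We claim no novelty for the lemma as a combinatorial fact. It is an algorithmic form, with a slightly weaker bound, of Lov\'asz's theorem on hypergraphs in which every edge is the only rainbow edge of some coloring~\cite{Lovasz}. Parekh~\cite{Parekh} reproved that theorem by a closely related linear independence argument.

Twin-covers and their connection to vertex covers are due to Ganian~\cite{Ganian}, and the resulting $2$-approximation is known; see for instance~\cite{German}. Our lower bound uses the table layout of Dell and Marx~\cite{DM}, as does~\cite{JP}. It is closest to the composition from \textsc{Clique} by Chen et al.~\cite{CJOPR} for an annotated list-coloring problem. That composition already has selector vertices, constraints on sets, and edges that exclude just one pair of values.

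\section{Preliminaries}

We write $[n]:=\{1,\dots,n\}$, and $\binom{X}{d}$ for the family of $d$-element subsets of $X$. A set is \emph{rainbow} under a map $f$ if $f$ is injective on it.

\subsection{Graphs}

Graphs are finite and undirected, without loops or parallel edges. We use $N_G(v)$ and $N_G[v]$ for the open and closed neighborhoods of a vertex, and $\Delta(G)$ for the maximum degree. For a vertex set $C$, the set $N_G(C)$ consists of the vertices outside $C$ with a neighbor in $C$. Connected components are identified with their vertex sets. Vertices $u$ and $v$ are \emph{twins} if $N_G[u]=N_G[v]$. A set $X\subseteq V(G)$ is a \emph{twin-cover} if every edge of $G-X$ joins two vertices that are twins in $G$. In particular, every vertex cover is a twin-cover.

An \emph{$H$-coloring} of $G$ is a map $f\colon V(G)\to V(H)$ that sends edges to edges. Its values are called \emph{colors}. Since $f(N_G(v))\subseteq N_H(f(v))$, we have the following.

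\begin{observation}\label{obs:degree}
An $H$-coloring uses at most $\Delta(H)$ colors on the neighbors of any vertex.
\end{observation}

\subsection{Parameterized complexity}

A \emph{generalized kernel} of size $h$ for a parameterized problem $\mathcal Q$ is a polynomial-time algorithm that turns an instance $(x,k)$ of $\mathcal Q$ into an instance $(x',k')$ of some fixed parameterized problem, with the same answer and with $|x'|,k'\le h(k)$. It is a \emph{kernel} if that problem is $\mathcal Q$ itself.

An equivalence relation on strings is \emph{polynomial} if it can be decided in polynomial time and divides the strings of length at most $n$ into $n^{\Oh(1)}$ classes. The following case of the cross-composition theorem is needed only in Section~\ref{sec:lower}.

\begin{theorem}[{\cite[Theorem 3.8]{BJK}}]\label{thm:composition}
Let $L$ be NP-hard under Karp reductions, let $\mathcal R$ be a polynomial equivalence relation, and let $\mathcal Q$ be a parameterized problem. Suppose that a polynomial-time algorithm maps any $\mathcal R$-equivalent strings $x_1,\dots,x_t$ to an instance $(y,k)$ such that
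\begin{itemize}
\item $k=\Oh(\sqrt t\cdot\max_i|x_i|^c)$ for a constant $c$, and
\item $(y,k)\in\mathcal Q$ if and only if $x_i\in L$ for some $i\in[t]$.
\end{itemize}
Then $\mathcal Q$ has no generalized kernel of size $\Oh(k^{2-\varepsilon})$ for any $\varepsilon>0$, unless \containment.
\end{theorem}

\section{Kernel for $H$-Coloring parameterized by Twin-Cover}

Throughout this section $H$ is a fixed non-bipartite graph and $d:=\Delta(H)$, so that $d\ge2$. Section~\ref{sec:cover} finds a twin-cover and Section~\ref{sec:parity} contains the parity count. The kernel is defined in Section~\ref{sec:rules} and analyzed in Section~\ref{sec:analysis}.

\subsection{Finding a twin-cover}\label{sec:cover}

\begin{lemma}\label{lem:cover}
Given a graph $G$ that has a twin-cover of size $k$, one can find a twin-cover $X$ with $|X|\le 2k$ in polynomial time. Every component $C$ of $G-X$ is a clique, and each of its vertices is adjacent to all of $N_G(C)\subseteq X$.
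\end{lemma}
\begin{proof}
Among the edges whose endpoints are not twins, choose a maximal matching, and let $X$ be its vertex set. By maximality, $X$ is a twin-cover. Every twin-cover meets every edge of the matching, so $|X|\le2k$. The closed neighborhood in $G$ does not change along an edge of $G-X$. Hence it is the same for all vertices of $C$, which gives the second statement.
\end{proof}

\subsection{Representing rainbow constraints}\label{sec:parity}

The next lemma generalizes a fact about spanning forests: if a vertex coloring gives different colors to the ends of some edge of a graph, then it does so for some edge of any maximal spanning forest.

\begin{lemma}\label{lem:rainbow}
Given a finite set $X$ and a family $\F\subseteq\binom{X}{d+1}$, one can find in polynomial time a subfamily $\B\subseteq\F$ with $|\B|\le\binom{|X|}{d}$ and the following property. For every map $f$ on $X$, if some member of $\F$ is rainbow, then some member of $\B$ is rainbow.
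\end{lemma}
\begin{proof}
For $S\in\F$, let $\partial S$ be the vector over $\mathbb F_2$ that has a coordinate for each $D\in\binom Xd$, equal to $1$ exactly when $D\subseteq S$. By Gaussian elimination, choose $\B\subseteq\F$ whose vectors form a basis of the span of $\{\partial S\mid S\in\F\}$. Then $|\B|\le\binom{|X|}{d}$.

Suppose that $S\in\F$ is rainbow under $f$, and let $A$ consist of $d$ of its $d+1$ colors. Call $D\in\binom Xd$ a \emph{door} if $f(D)=A$. The parity of the number of doors contained in a set $T\in\F$ is a linear function of $\partial T$, namely the sum of its door coordinates. As $S$ contains exactly one door, this function is nonzero on some basis vector. Thus some $T\in\B$ contains an odd number of doors.

Write $T=D\cup\{v\}$ with $D$ a door. If $v$ had the same color as a vertex $u\in D$, then $T$ would contain exactly two doors, $T\setminus\{v\}$ and $T\setminus\{u\}$. Hence $T$ is rainbow.
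\end{proof}

\subsection{Reduction rules}\label{sec:rules}

Let $G$ be the input graph and let $X$ be given by Lemma~\ref{lem:cover}. The algorithm applies one of two rules, once. The first deals with large cliques.

\begin{rrule}\label{rule:clique}
If a component of $G-X$ has at least $d+2$ vertices, output the clique on $d+2$ of them.
\end{rrule}

The vertices of a clique need distinct colors. So by Observation~\ref{obs:degree}, neither $G$ nor the output of this rule is $H$-colorable.

If Reduction rule~\ref{rule:clique} does not apply, we use the second rule. Call a set $S\subseteq X$, possibly empty, \emph{supported} if $S\subseteq N_G(C)$ for some component $C$ of $G-X$. Let $C_S$ be a largest such component, with ties broken arbitrarily.

\begin{rrule}\label{rule:mark}
Apply Lemma~\ref{lem:rainbow} to the family of supported sets of size $d+1$, obtaining $\B$. \emph{Mark} the members of $\B$ and all supported sets of size at most $d$. Output the union of graphs
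\[
G':=G[X]\ \cup\bigcup_{S\text{ marked}}G[S\cup C_S].
\]
\end{rrule}

\subsection{Analysis of the kernelization}\label{sec:analysis}

\begin{theorem}[Jansen and Pieterse~\cite{JP}]\label{thm:kernel}
Let $H$ be a fixed loopless non-bipartite graph. Parameterized by the size $k$ of a twin-cover, \textsc{$H$-Coloring} admits a kernel whose output is a subgraph of the input, has $\Oh(k^{\Delta(H)})$ vertices and edges, and takes $\Oh(k^{\Delta(H)}\log k)$ bits to encode.
\end{theorem}
\begin{proof}
If Reduction rule~\ref{rule:clique} applies, its output is an equivalent subgraph of constant size. Otherwise consider the subgraph $G'$ of Reduction rule~\ref{rule:mark}. It is computed in polynomial time, because only subsets of $X$ of size at most $d+1$ are examined. All vertices of a retained component keep the same neighbors in $X$, so $X$ is a twin-cover of $G'$ and the new parameter is at most $2k$.

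There are at most $\binom{2k}{d}+\sum_{i=0}^d\binom{2k}{i}=\Oh(k^d)$ marked sets, and each contributes a graph on at most $2d+2$ vertices. The graph $G[X]$ has $\Oh(k^2)$ vertices and edges, and $d\ge2$. Hence $G'$ has $\Oh(k^d)$ vertices and edges, which can be listed in $\Oh(k^d\log k)$ bits.

An $H$-coloring of $G$ restricts to one of $G'$. The following claim gives the converse.

\begin{claim}
If $f$ is an $H$-coloring of $G'$, then $f|_X$ extends to an $H$-coloring of $G$.
\end{claim}
\begin{claimproof}
Each $T\in\B$ has a common neighbor in $G'$, namely any vertex of $C_T$. By Observation~\ref{obs:degree}, no member of $\B$ is rainbow. By Lemma~\ref{lem:rainbow}, no supported set of size $d+1$ is rainbow.

Since $G'$ contains $G[X]$, it suffices to extend $f|_X$ to each component $C$ of $G-X$ separately. Choose $S\subseteq N_G(C)$ with exactly one vertex of each color that occurs on $N_G(C)$. All subsets of $S$ are supported and rainbow, so $|S|\le d$ and $S$ is marked. Therefore $G'$ contains the clique $C_S$ and all edges between $C_S$ and $S$. It follows that $f(C_S)$ is a clique in $H$ of size $|C_S|\ge|C|$, all of whose vertices are adjacent to all of $f(S)=f(N_G(C))$. Giving the vertices of $C$ distinct colors from $f(C_S)$ yields the extension.
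\end{claimproof}

Thus $G$ and $G'$ are equivalent, and the theorem is proved.
\end{proof}

Taking $H=K_q$ gives the bound for ordinary coloring.

\begin{corollary}\label{cor:q}
For fixed $q\ge3$, \textsc{$q$-Coloring} parameterized by the size $k$ of a twin-cover, or of a vertex cover, admits a kernel that outputs a subgraph with $\Oh(k^{q-1})$ vertices and edges, encoded in $\Oh(k^{q-1}\log k)$ bits.
\end{corollary}

\section{Sparsification lower bound for $3$-Coloring}\label{sec:lower}

We now show that the exponent in Corollary~\ref{cor:q} is optimal for $q=3$. The gadget we need rests on a standard fact about list colorings of odd cycles (cf.~\cite{ERT}). To \emph{guard} a nonempty vertex set $U$, add a cycle on $2|U|+1$ new vertices. Join each of them to exactly one vertex of $U$, called its \emph{anchor}, so that every vertex of $U$ is used as an anchor.

\begin{lemma}\label{lem:guard}
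A map $f\colon U\to[3]$ extends to the guarding cycle, with all new edges properly $3$-colored, if and only if $f$ is not constant.
\end{lemma}
\begin{proof}
If $f$ is constant, only two colors remain for an odd cycle. Otherwise two consecutive cycle vertices have anchors of different colors. Number the cycle $w_1,\dots,w_p$ so that these are $w_1$ and $w_p$. Give $w_1$ the color of the anchor of $w_p$, and color $w_2,\dots,w_p$ greedily in this order. Each vertex before $w_p$ has two colored neighbors when its turn comes. The vertex $w_p$ has three, but two of them share a color.
\end{proof}

The composition has two rows of vertices. The upper row may use colors $1$ and $3$, and the lower row colors $2$ and $3$. We read color $3$ as ``chosen''. An edge between the rows then says only that its ends are not both chosen. In particular, the edges that belong to unselected inputs are harmless.

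\begin{theorem}[Jansen and Pieterse~\cite{JP}]\label{thm:lower}
Unless \containment, there is no $\varepsilon>0$ for which \textsc{$3$-Coloring}, parameterized by the number $n$ of vertices, has a generalized kernel of size $\Oh(n^{2-\varepsilon})$.
\end{theorem}
\begin{proof}
We apply Theorem~\ref{thm:composition} to \textsc{$3$-SAT}, where a clause is a triple of literals. Two formulas are equivalent if they have the same number of occurring variables and the same number of clauses. Malformed strings form one more class, on which we output $K_4$. This is a polynomial equivalence relation.

Suppose we are given $t$ formulas, each with $m$ clauses and, after renaming, with variables $x_1,\dots,x_s$. Put $r:=\lceil\sqrt t\,\rceil$. Repeating an input if necessary, we index the formulas as $\varphi_{i,j}$ for $i,j\in[r]$. Build a graph $G$ as follows.

\begin{enumerate}
\item Create a triangle $z_1,z_2,z_3$.
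\item For each $i\in[r]$, create a selector $a_i$ and a vertex $u^i_\ell$ for each of the $2s$ literals $\ell$. These vertices form the upper row. Join all of them to $z_2$.
\item For each $j\in[r]$, create a selector $b_j$ and vertices $v^j_{c,h}$ for $c\in[m]$ and $h\in[3]$. These vertices form the lower row. Join all of them to $z_1$.
\item\label{step:edges} For all $i,j,c,h$, join $v^j_{c,h}$ to $u^i_{\neg\ell}$, where $\ell$ is the $h$th literal of clause $c$ of $\varphi_{i,j}$.
\item\label{step:selectors} Guard the sets $\{z_3,a_1,\dots,a_r\}$ and $\{z_3,b_1,\dots,b_r\}$.
\item\label{step:choices} Guard $\{z_1,a_i,u^i_x,u^i_{\neg x}\}$ for each $i\in[r]$ and each variable $x$. Guard $\{z_2,b_j,v^j_{c,1},v^j_{c,2},v^j_{c,3}\}$ for each $j\in[r]$ and $c\in[m]$.
\end{enumerate}

\begin{claim}
The graph $G$ is $3$-colorable if and only if some $\varphi_{i,j}$ is satisfiable.
\end{claim}
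\begin{claimproof}
$(\Rightarrow)$ Name the colors so that $z_1,z_2,z_3$ have colors $1,2,3$. Then the upper row uses colors from $\{1,3\}$ and the lower row from $\{2,3\}$. By Lemma~\ref{lem:guard}, no guarded set is monochromatic. Step~\ref{step:selectors} therefore gives an $a_i$ of color $1$ and a $b_j$ of color $2$. By Step~\ref{step:choices}, each variable has a literal $\ell$ for which $u^i_\ell$ has color $3$. Make one such literal true for each variable. Again by Step~\ref{step:choices}, each clause $c$ of $\varphi_{i,j}$ has a position $h$ for which $v^j_{c,h}$ has color $3$. The literal $\ell$ in this position is true, since otherwise the neighbor $u^i_{\neg\ell}$ of $v^j_{c,h}$ would also have color $3$. So $\varphi_{i,j}$ is satisfied.

$(\Leftarrow)$ Fix a satisfying assignment of $\varphi_{i,j}$, and give $z_1,z_2,z_3$ the colors $1,2,3$. In the two rows, give color $3$ to
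\begin{itemize}
\item all selectors other than $a_i$ and $b_j$,
\item the vertices $u^i_\ell$ for which $\ell$ is true, and
\item the vertices $v^j_{c,h}$ for which the $h$th literal of clause $c$ of $\varphi_{i,j}$ is true.
\end{itemize}
Give color $1$ to the rest of the upper row and color $2$ to the rest of the lower row. The edges of the first three steps are properly colored. A monochromatic edge from Step~\ref{step:edges} would have color $3$ at both ends, so it would come from $\varphi_{i,j}$ and make a literal and its negation both true. Each set in Step~\ref{step:selectors} contains $z_3$ and one of $a_i,b_j$. Each set in Step~\ref{step:choices} contains $z_1$ or $z_2$, together with a vertex of color $3$. Hence no guarded set is monochromatic, and Lemma~\ref{lem:guard} completes the coloring.
\end{claimproof}

The construction takes polynomial time. The guarded sets have total size $2(r+1)+4rs+5rm$, so $G$ has $\Oh(\sqrt t\,(s+m+1))$ vertices. Theorem~\ref{thm:composition} now applies.
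\end{proof}

A graph on $n$ vertices has a vertex cover of size $n$, so Theorem~\ref{thm:lower} gives the case $q=3$ of the next statement. The cases $q\ge4$ are a result of Jansen and Kratsch~\cite[Theorem~3]{JK}, which is quoted for the same purpose in~\cite{JP}.

\begin{corollary}
Let $q\ge3$ and $\varepsilon>0$. Unless \containment, \textsc{$q$-Coloring} parameterized by the size $k$ of a vertex cover has no generalized kernel of size $\Oh(k^{q-1-\varepsilon})$.
\end{corollary}

\section{Conclusion}

We obtained the kernel with $\Oh(k^{\Delta(H)})$ vertices and edges by keeping one clique for each small supported set and for each member of one basis over $\mathbb F_2$. The correctness proof uses only that $H$ has no loops and that $\Delta(H)\le d$. A single run of the algorithm therefore preserves $H$-colorability for all such graphs $H$ simultaneously.

The only algebra left is the choice of the basis in Lemma~\ref{lem:rainbow}. It would be interesting to know whether the kernels of~\cite{Haviv,HR}, in which the cliques outside $X$ need not consist of twins, also have proofs that avoid an encoding of the colors.

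\end{document}
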